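\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dfc}{def}

\title{The Long-Run Tradeoff between Stability and Fit in Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An output that fits well today may be expensive to leave tomorrow. We study
how to maintain a base of a matroid, such as a spanning tree or a set of $k$
entries, when the values of the $n$ entries change and every replacement has
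the same price. The benchmark is the best sequence of outputs in hindsight.

Our main result is an efficient online algorithm that comes within an $\eps$
fraction of the fit of every output sequence, up to $O(\eps^{-2}\log(n-k))$
times that sequence's changeout cost. This gives the optimal competitive
ratio $\Theta(\log(n-k))$ for multistage matroid maintenance with equal
prices, and $\Theta(\log K)$ for matroid caches of size $K$. Both previous
bounds were products of two logarithms. We also answer the two questions of
Gupta, Talwar and Wieder about the offline problem: it has an
$O(\log\log k)$ approximation, and no constant-factor approximation unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

When an optimization problem is solved repeatedly, each answer becomes the
starting point for the next. A small improvement may not justify a change
if it lasts for a day, and may amply justify it if it lasts for a year. We
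usually have to decide without knowing which case we are in.

Cohen, Cormode, Duffield and Lund~\cite{CCDL} formalized this tension as a
tradeoff between the \emph{fit} of an output and its \emph{changeout cost}.
For additive fitness they showed how to optimize the tradeoff in a single
step. They also defined the \emph{offline stable optimum} of a sequence of
inputs, treated it for top-$k$, and named the goal of approaching it online.
We pursue this goal for all matroids, with their uniform changeout cost.
The setting covers several applications:

\begin{trivlist}
\item {\sl Leased networks:} The output is a spanning tree. Link prices vary,
and there is a fee for replacing a link.
\item {\sl Monitoring under quotas:} The output is a set of $k$ items to
track, with limits per site and per region. The importance of each item
varies.
\item {\sl Restricted caches:} Each page may occupy only certain locations,
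and pages can be rearranged inside the cache for free. The sets of pages that
fit together form a matroid.
\end{trivlist}

\noindent{\bf Contributions:}
Let the matroid have $n$ entries and rank $k$.
\begin{itemize}
\item \emph{Online stable bases} (Theorem~\ref{thm:online}): We compete with
every output sequence, losing an $\eps$ fraction of its fit and a factor
$O(\eps^{-2}\log(n-k+2))$ on its changeout. This holds both for maximizing
value and for minimizing cost, and the logarithm is necessary in both.
\item \emph{The offline stable optimum} (Theorem~\ref{thm:offline}): The
minimum total cost can be approximated within $O(\log\log k)$, an exponential
improvement on the previous ratio.
\item \emph{Hardness} (Theorem~\ref{thm:hard}): The offline problem is
APX-hard for spanning trees. For transversal matroids every constant ratio
is NP-hard, and under a standard stronger assumption the ratio must be
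$\Omega(\log\log\log n)$.
\end{itemize}

\section{Relation to rounding and online learning}

The closest work is that of Gupta, Talwar and Wieder~\cite{GTW}, who called
the minimization problem \emph{multistage matroid maintenance}. They obtained
an $O(\log n\log k)$ competitive ratio and a logarithmic offline
approximation. Their hardness results need unequal changeout prices. They
singled out equal prices as a case with no known hardness and no known
sublogarithmic approximation. Buchbinder, Chen and Naor~\cite{BCN} gave an
$O(\log^2K)$-competitive algorithm for matroid caches of size $K$, against
the $\Omega(\log K)$ lower bound for paging~\cite{Fiat}. Optimal offline
replacement is NP-hard for some nonstandard caches~\cite{BWTE}.

These online algorithms first maintain a fractional solution and then round
it, losing a logarithm in each phase. Guarantees that treat fit and changeout
separately are known for a single choice~\cite{BB} and for fractional matroid
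solutions~\cite{BCNS}. For plain cardinality constraints, recent work gives
correlated rounding with constant loss~\cite{Naor,AHM,CC}. Dynamic contention
resolution~\cite{FKLS} rounds changing solutions of packing problems, where
the output need not be a base.

Our online algorithm has no rounding phase. It follows a perturbed
leader~\cite{KV}, and uses the expected perturbed optimum as a
potential~\cite{ALST}. Tracking a changing benchmark calls for keeping the
scores in a bounded range~\cite{HW}, and our truncated noise plays the role
of the additive shift in~\cite{BBN}. The new ingredient is a way to keep the
scores bounded in an arbitrary matroid at almost no cost in potential
(Lemma~\ref{lem:key}).

Offline, we combine the random sampling of~\cite{GTW,CCV} with a recursive
division of time, as in offline spanning tree algorithms~\cite{Epp}. Each
method alone gives a logarithmic ratio. The hardness proof starts from the
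set cover reduction of Lund and Yannakakis~\cite{LY}. Its new part is a
schedule of lifetimes (Lemma~\ref{lem:schedule}) that removes the need for
entries with free changeout.

\section{Model}

The outputs are the bases of a known matroid of rank $k\ge1$ on $[n]$. We
discard loops and write $\ell=n-k$. At step $t\in[T]$ we see an input
$x^t\in\mathbb{R}^n$ and then choose a base $S_t$. For a vector $x$ let
$x(S)=\sum_{i\in S}x_i$. The fitness of $S$ is $x(S)$, and the changeout
between bases is $d(S,S')=|S'\setminus S|$. Given an initial base $S_0$ and
a price $a>0$, the objective is to maximize $\Phi-aD$, where
\[
\Phi=\sum_{t=1}^T x^t(S_t),\qquad D=\sum_{t=1}^T d(S_{t-1},S_t).
\]
An input sequence is \emph{one-signed} if all its values are nonnegative, as
in top-$k$, or all are nonpositive, as in MST. In the second case the
\emph{cost} of an output sequence is $|\Phi|+aD$. Starting from the empty set
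affects only the constants in our results, since then $D\ge k$ for every
sequence.

\subsection*{Problem formulations}

\noindent{\bf Online problem:} The input sequence is fixed in advance and
revealed one step at a time. The algorithm may be randomized.

\medskip\noindent{\bf Offline problem:} A nonpositive input sequence is given
in full, and we seek an output sequence of minimum cost $\OPT$.

\medskip
Running times count real arithmetic operations, random draws and independence
queries.

\section{Online stable bases}

This section proves our main result.

\begin{theorem}\label{thm:online}
For every matroid and every $\eps\in(0,1]$ there is an online algorithm, with
expected time $\mathrm{poly}(n,1/\eps)$ per step, that has the following
guarantee. For every one-signed input sequence, and every output sequence
with total fit $\Phi^*$ and total changeout $D^*$,
\[
\E[\Phi-aD]\ \ge\ \Phi^*-\eps|\Phi^*|
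-\frac{C\log(n-k+2)}{\eps^2}\,a\,(D^*+1),
\]
where $C$ is an absolute constant. In particular, the algorithm is
$O(\log(n-k+2))$-competitive for cost when $\eps=1$.
\end{theorem}

We assume $\eps\le1/40$ and rescale it at the end. Until then we also assume
$\|x^t\|_\infty\le2an$.

\subsection{Perturbed scores}

\noindent{\bf Levels:}
For a vector $y$ of \emph{scores}, the \emph{level} of entry $i$ is
\[
\tau_i(y)=\max\{\theta: i\in\spn\{j:y_j\ge\theta\}\}\ \ge\ y_i .
\]
Levels are nondecreasing in $y$, and adding a constant to all scores adds it
to all levels. Define $\sigma_i(y)$ in the same way using only entries
$j\ne i$, with $\sigma_i=-\infty$ if they do not span $i$. Then
$\tau_i=\max\{y_i,\sigma_i\}$.

When the scores are distinct, let $B(y)$ be the base of maximum score. By the
greedy algorithm, $i\in B(y)$ exactly when $y_i>\sigma_i$, and every level is
the score of some member of $B(y)$. For any base $S$ and any $\theta$,
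\[
|\{i\in S:\tau_i\ge\theta\}|\le\rank\{j:y_j\ge\theta\}
=|\{i\in B(y):y_i\ge\theta\}|.
\]
Hence every nondecreasing function $f$ satisfies
\begin{equation}\label{eq:levels}
\sum_{i\in S}f(\tau_i(y))\le\sum_{i\in B(y)}f(y_i).
\end{equation}

\noindent{\bf Noise:}
Put $L=\ln(\ell+2)$ and $\kappa=1/(\ell+1)$. The coordinates of the noise
vector $\gamma$ are independent, with density $(1+\kappa)e^{-z}$ on $[0,L]$.
On that interval the density equals $\Pr[\gamma_i>z]+\kappa$. A \emph{state}
$u\in\mathbb{R}^n$ has scores $y=u+\gamma$ and inclusion probabilities
$p_i(u)=\Pr[i\in B(u+\gamma)]$.

\begin{lemma}\label{lem:motion}
\begin{enumerate}
\item[(a)] $|p_i(u)-p_i(u')|\le2\|u-u'\|_1$. Along any polygonal path from
$u$ to $u'$,
\[
\E\, d\big(B(u+\gamma),B(u'+\gamma)\big)\le\sum_i\int(p_i+\kappa)\,|du_i| .
\]
\item[(b)] Let $\psi$ be continuous and piecewise linear. As $s$ goes from
$0$ to $1$, with $y=u+sv+\gamma$, the quantity $\E\sum_{i\in B(y)}\psi(y_i)$
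changes by $\int_0^1\sum_i v_i\,\E[\psi'(y_i)\mathbf{1}_{i\in B(y)}]\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving only $u_i$ changes the base by at most one swap, and only if $y_i$
crosses $\sigma_i$. Given $\sigma_i$, the rate of this event is the density
of $\gamma_i$ at $\sigma_i-u_i$. That density is at most
$\Pr[i\in B\mid\sigma_i]+\kappa\le2$. This proves the Lipschitz bound, and
the integral bound for axis-parallel paths. Other paths follow by staircase
approximation, since $p$ is continuous.

For (b), fix $\gamma$. The $j$th largest score in the base is the largest
$\theta$ with $\rank\{i:y_i\ge\theta\}\ge j$, so the sum is continuous in
$s$. Almost surely the base is constant between finitely many values of $s$.
Integrate the derivative on these pieces and take expectations.
\end{proof}

Suppose we pull each coordinate $u_i$ towards zero by an amount that depends
on its level under a \emph{fresh} noise vector. The next lemma shows that no
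base loses much more from this pull than our random base does.

\begin{lemma}\label{lem:key}
Let $f$ be nondecreasing and locally Lipschitz, with $f'\le\eps(|f|+1)$. Fix
$u$, let $y=u+\gamma$ and $p=p(u)$, and put
\[
q_i=\E f(\tau_i(y)),\qquad
M=\E\sum_{i\in B(y)}f(y_i),\qquad
A=\E\sum_{i\in B(y)}|f(y_i)| .
\]
Then $q(S)\le M$ for every base $S$, and
$M-2\eps(A+\ell)\le p\cdot q\le M$.
\end{lemma}

\begin{proof}
Both upper bounds follow from \eqref{eq:levels}, because $p$ is an average of
indicator vectors of bases.

For the lower bound, fix $i$ and condition on $\sigma=\sigma_i(y)$, which is
independent of $y_i$. Define
\[
g(\sigma)=\Pr[y_i>\sigma],\qquad
h(\sigma)=\E f(\max\{y_i,\sigma\}),\qquad
\mu(\sigma)=\E[f(y_i)\mid y_i>\sigma],
\]
with $\mu=0$ when $g=0$. The function $g$ is nonincreasing and $h$ is
nondecreasing. Chebyshev's association inequality therefore gives
\[
p_iq_i=\E g\cdot\E h\ge\E[gh].
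\]
The contribution of $i$ to $M$ is $\E[g\mu]$. If $g\in\{0,1\}$ then
$g\mu=gh$. Otherwise $h=g\mu+(1-g)f(\sigma)$, so
\[
g\mu-gh=g(1-g)J,\qquad\text{where } J=\mu-f(\sigma)\ge0 .
\]
In this case the overshoot $y_i-\sigma$, given that it is positive, is
stochastically dominated by an exponential variable of mean one. The
assumption on $f'$ gives
$f(\sigma+z)-f(\sigma)\le(|f(\sigma)|+1)(e^{\eps z}-1)$ for $z\ge0$. Thus
\[
J\le\frac{\eps}{1-\eps}\,(|f(\sigma)|+1)\le\frac{\eps}{1-\eps}\,(|\mu|+J+1),
\]
and so $J\le2\eps(|\mu|+1)$. In all cases
$g\mu-gh\le2\eps\,(g|\mu|+1-g)$. Take expectations and sum over $i$. The
terms $g|\mu|$ contribute at most $A$, and the terms $1-g$ contribute
$\sum_i(1-p_i)=\ell$.
\end{proof}

\subsection{Maintaining the base}

We use the parameters
\[
\eta=\frac{\eps}{a},\qquad b=3L+1,\qquad R=b+2L+1+\frac{L}{\eps},\qquad
\delta=\frac{\eps}{2(n+2)^6},
\]
and the function
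\[
f(z)=\operatorname{sign}(z)\max\{0,\ e^{\eps(|z|-b)}-1\}.
\]
Lemma~\ref{lem:key} applies to $f$, to $\max\{f,0\}$ and to $\min\{f,0\}$.
To \emph{move by $v$} is to take the state along the path
$\max\{-R,u+sv\}$, $s\in[0,1]$, where the maximum is coordinatewise.
Pseudocode is given in Algorithm~\ref{alg}.

\begin{algorithm}[t]
\caption{Online stable base}\label{alg}
\begin{algorithmic}[1]
\State Draw the noise $\gamma$ once, and set $u\gets L\cdot\mathbf{1}_{S_0}$
\For{each input $x^t$}
  \For{$n$ rounds}
    \State Move by $v=\eta x^t/n$ \Comment{drift}
    \While{$\max_i|\tau_i(u)|\ge R-L-1$}
      \State Draw fresh noise $\gamma'$
      \State Move by $v$, where $v_i=-\delta f(\tau_i(u+\gamma'))$
      \Comment{pull}
    \EndWhile
  \EndFor
  \State Let $\hat u$ be the state at a uniform $s\in[0,1]$ in a uniformly
  chosen one of these $n$ drifts
  \State Output $B_t=B(\hat u+\gamma)$
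\EndFor
\end{algorithmic}
\end{algorithm}

\begin{example}
When $k=1$, every level equals the largest score, so a pull shifts all
coordinates equally. For spanning trees, the level of an edge is the best
bottleneck score of a path between its endpoints. If all edges of one cut
have been expensive for a long time, pulls raise them together and retain the
evidence about which of them is best. An expensive edge that has a cheap
detour stays low.
\end{example}

The path of the state is independent of $\gamma$. While $u\in[-R,R]^n$, all
values of $|f|$ that we use are at most $e^{\eps(R+L-b)}\le(\ell+2)^2$. Hence
every move has $\|v\|_\infty\le1$, and every pull has
\begin{equation}\label{eq:small}
2\|v\|_1^2\le\eps\delta .
\end{equation}
In a pull, $v_i<0$ implies $\tau_i(u)>b-L$, and $v_i>0$ implies
$\tau_i(u)<-b$. So, for all $s\in[0,1]$ and all $\gamma\in[0,L]^n$,
\begin{equation}\label{eq:signs}
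v_i<0\ \Rightarrow\ \tau_i(u+sv+\gamma)>2L,\qquad
v_i>0\ \Rightarrow\ \tau_i(u+sv+\gamma)<-2L .
\end{equation}
A pull raises only negative coordinates, and a drift starts with all
$|\tau_i(u)|<R-L-1$. The state therefore stays in $[-R,R]^n$.

\begin{lemma}\label{lem:clip}
During any move, the states $u+sv$ and $\max\{-R,u+sv\}$ give the same base,
with the same scores on that base.
\end{lemma}

\begin{proof}
If $u_i+sv_i<-R$, then $\tau_i(u+sv)>-R+L$. For a drift this follows from the
loop condition, and for a pull from \eqref{eq:signs}. So $i$ is spanned by
unclipped entries whose scores exceed its own, whether or not it is clipped.
\end{proof}

We may thus compute $p$, and any function of the scores on the base, along
the unclipped segment. Define the \emph{work} of a move as
\[
w=\sum_i|v_i|\int_0^1p_i(u+sv)\,ds .
\]
Let $F(u)=\E\max_S(u+\gamma)(S)$. For a base $S$ define the potential
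\[
\Psi(u,S)=F(u)-u(S)-k\,\E\gamma_1\ \ge0 .
\]
By Lemma~\ref{lem:motion}(b), a move changes $F$ by
$\int_0^1p(u+sv)\cdot v\,ds$. It increases $u(S)$ by at least $v(S)$.

\begin{lemma}\label{lem:pull}
Conditioned on the state before a pull, for every base $S$,
\[
\E w\ge\delta/2,\qquad
\E[\Delta\Psi(\cdot,S)]\le10\eps\,\E w,\qquad
\kappa\,\E\|v\|_1\le2\,\E w .
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:key}. By the loop condition, some level of
$u+\gamma$ has absolute value at least $R-2L-1=b+L/\eps$. This level is a
score in the base, so $A\ge e^L-1=\ell+1$.

Apply Lemma~\ref{lem:key} to $\max\{f,0\}$ and to $\min\{f,0\}$, and
subtract. This shows that $\sum_ip_i\E|f(\tau_i)|$ is within $4\eps A$ of
$A$. By Lemma~\ref{lem:motion}(a) and \eqref{eq:small}, $w$ is within
$\eps\delta$ of $\sum_ip_i|v_i|$. Hence
\[
\E w\ge(1-5\eps)\delta A\ge\delta A/2 .
\]
In the same way $\Delta F\le p\cdot v+\eps\delta$. Since $\E v=-\delta q$,
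\[
\E\Delta\Psi\le\delta\,(q(S)-p\cdot q)+\eps\delta
\le2\eps\delta(A+\ell)+\eps\delta\le5\eps\delta A .
\]
Finally, each of the $\ell$ entries outside the base has a level equal to a
score in the base. Therefore $\E\|v\|_1\le(\ell+1)\delta A$.
\end{proof}

Let $W_d$ and $W_p$ be the total work of the drifts and of the pulls so far.

\begin{lemma}\label{lem:work}
At all times $W_p\le W_d$. The expected number of pulls per input is
$\mathrm{poly}(n,1/\eps)$.
\end{lemma}

\begin{proof}
Let $\Gamma(u)=\E\sum_{i\in B(y)}\max\{0,|y_i|-2L\}$. Initially the base is
$S_0$ and its scores lie in $[L,2L]$, so $\Gamma=0$. By
Lemma~\ref{lem:motion}(b), a drift increases $\Gamma$ by at most its work.
Members of the base have $y_i=\tau_i$, so by \eqref{eq:signs} a pull
decreases $\Gamma$ by exactly its work. As $\Gamma\ge0$, we get $W_p\le W_d$.

We always have $\Gamma\le n(R+L)$, and the drifts for one input have total
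work at most $n^2$. The pulls for that input thus have total work at most
$n(R+L)+n^2$. Each has conditional expected work at least $\delta/2$.
\end{proof}

All increments are bounded and the number of pulls has finite expectation.
We may therefore sum the inequalities of Lemma~\ref{lem:pull} over all pulls.

\subsection{Bounding the fit and the changeout}

Let $\bar\Phi=\E\sum_tx^t(B_t)$. By the choice of $\hat u$, and because the
inputs are one-signed,
\begin{equation}\label{eq:work}
\E W_p\le\E W_d=\eta|\bar\Phi| .
\end{equation}

\begin{lemma}\label{lem:fit}
$\bar\Phi\ge\Phi^*-10\eps|\bar\Phi|-2RD^*/\eta$.
\end{lemma}

\begin{proof}
Let $S_t^*$ be the benchmark sequence, and follow $\Psi(u,S_t^*)$. It starts
at zero. Replacing $S^*_{t-1}$ by $S^*_t$ increases it by at most
$2R\,d(S^*_{t-1},S^*_t)$. The drifts of step $t$ increase it by at most
$\eta\,(\E x^t(B_t)-x^t(S^*_t))$ in expectation. All pulls together increase
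it by at most $10\eps\eta|\bar\Phi|$ in expectation, by Lemma~\ref{lem:pull}
and \eqref{eq:work}. Its final value is nonnegative.
\end{proof}

\begin{lemma}\label{lem:change}
$\E\sum_td(B_{t-1},B_t)\le8\eta|\bar\Phi|+3R$, where $B_0=S_0$.
\end{lemma}

\begin{proof}
Let $V_d$ and $V_p$ be the $L_1$ lengths of the clipped paths of the drifts
and of the pulls. By Lemma~\ref{lem:motion}(a), the expected changeout is at
most
\[
\E[W_d+W_p+\kappa(V_d+V_p)] .
\]
All drifts move all coordinates in the same direction. So
$V_d\le V_p+|\Delta|$, where $\Delta$ is the overall change in $\sum_iu_i$.
To bound it, note that
\[
\sum_iu_i=F(u)-n\,\E\gamma_1+\E\sum_{i\notin B(y)}y_i .
\]
The last sum has $\ell$ terms, each in $[-R,R+L]$, and $F$ changes by at most
the total work. Thus $|\Delta|\le2W_d+3R\ell$. Lemma~\ref{lem:pull} gives
$\kappa\,\E V_p\le2\E W_p$. Altogether
$\kappa\,\E[V_d+V_p]\le6\E W_d+3R$, and \eqref{eq:work} finishes the proof.
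\end{proof}

Put $Z=2aRD^*/\eps$. By Lemma~\ref{lem:change}, the expected objective is at
least $\bar\Phi-8\eps|\bar\Phi|-3aR$. Lemma~\ref{lem:fit} gives
$(1+10\eps)\bar\Phi\ge\Phi^*-Z$ for nonnegative inputs, and
$(1-10\eps)|\bar\Phi|\le|\Phi^*|+Z$ for nonpositive inputs. In both cases the
expected objective is at least
\begin{equation}\label{eq:bounded}
\Phi^*-24\eps|\Phi^*|-2Z-3aR .
\end{equation}

\subsubsection*{Inputs of arbitrary size}

Given $x$, sort its values together with $0$. Call a gap between consecutive
values \emph{wide} if it exceeds $2a$. Shrink each wide gap to $2a$, keeping
$0$ fixed, to obtain $\tilde x$. Signs are preserved,
$|\tilde x_i|\le|x_i|$, and $\|\tilde x\|_\infty\le2an$. The vector
$x-\tilde x$ is a constant plus a positive combination of the indicators of
the sets $U$ of entries above the wide gaps.

Run Algorithm~\ref{alg} on the inputs $\tilde x^t$. To obtain $S_t$, start
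from $S=B_t$. While $S\cap U$ fails to span one of the sets $U$, swap an
entry of $U$ into $S$ for an entry outside $U$. Each swap increases
$\sum_U|S\cap U|$, so there are at most $n^2$ swaps. Each also gains at least
$2a$ under $\tilde x^t$. The final base maximizes $x^t-\tilde x^t$. Hence
\[
x^t(S_t)-2a\,d(B_t,S_t)\ge\tilde x^t(B_t)+(x^t-\tilde x^t)(S_t^*) .
\]
The changeout of $(S_t)$ exceeds that of $(B_t)$ by at most
$2\sum_td(B_t,S_t)$. So \eqref{eq:bounded} holds for the original inputs too.
Since $R=O(\log(\ell+2)/\eps)$, running the algorithm with $\eps/40$ proves
Theorem~\ref{thm:online}.

\subsection{Optimality and matroid caching}

A standard halving argument, in the spirit of~\cite{BLS}, shows that the
logarithm is needed. Take $k=1$ and $n=2^j$. A phase has $j$ steps and begins
with all entries surviving. In each step a random half of the survivors is
eliminated. Survivors have value $a$ and the others $0$; for nonpositive
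inputs, subtract $a$ from every value.

The benchmark holds the last survivor throughout the phase. Per phase it has
$D^*\le1$ and $|\Phi^*|\le aj$. In each step, the previous output of an online
algorithm is a survivor with probability at most $1/2$, and otherwise the
algorithm loses at least $a$. So for $\eps\le1/4$ the coefficient of $aD^*$
must be at least $j/4$. Adding zero-valued entries that belong to every base
gives the same bound for every rank.

\begin{corollary}
Suppose the contents of a cache must be independent in a matroid of rank
$K\ge2$ and must include the requested page, and each page load costs one.
There is an efficient $O(\log K)$-competitive randomized algorithm, and this
order is optimal.
\end{corollary}

\begin{proof}
We may keep the cache full. The uncached pages then form a base of the dual
matroid, for which $n-k\le K$. Take $a=1$, and encode a request by the value
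$-3$ on that page and $0$ elsewhere. This gap is wide, so $S_t$ excludes the
requested page. Every feasible schedule has $\Phi^*=0$, and
Theorem~\ref{thm:online} applies. The lower bound holds already for
paging~\cite{Fiat}.
\end{proof}

\section{The offline stable optimum}

\begin{theorem}\label{thm:offline}
For every matroid and every nonpositive input sequence, one can compute in
randomized polynomial time an output sequence of expected cost
$O(\log\log(k+2))\cdot\OPT$.
\end{theorem}

Scale so that $a=1$, and write $c^t=-x^t$. We first reduce the problem to
choosing a small family of intervals, along the lines of~\cite{GTW}.

\subsection{Reduction to intervals}

We may assume $c^t_i\le1$. Indeed, suppose bases $B_t$ have total cost $Q$
under the costs $\hat c^t=\min\{c^t,1\}$. Remove from $B_t$ the entries with
$c_i^t>1$, and complete it to a base greedily by increasing cost. This makes
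at most $\hat c^t(B_t)$ swaps and does not increase the cost under
$\hat c^t$. The new base minimizes $c^t-\hat c^t$, since it has the fewest
possible entries of cost above $\theta$ for every $\theta\ge1$. The new
sequence therefore has true cost at most $3Q+\OPT$.

For each entry, cut time into consecutive blocks, closing a block as soon as
the entry's cost in it reaches $1$. Every block has cost below $2$, and all
but the last have cost at least $1$. A \emph{copy} is an entry together with
one of its blocks, and it is \emph{current} during that block. Copies of one
entry are treated as parallel elements. The first copies of the entries of
$S_0$ are \emph{free}. A family of copies is \emph{feasible} if it contains
the free copies and its current members span the matroid at every step.

\begin{lemma}\label{lem:copies}
The blocks of the free copies have total cost at most $2\OPT$. Some feasible
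family has at most $2\OPT$ non-free copies. A feasible family with $N$
non-free copies yields an output sequence of cost at most $3N+2\OPT$.
\end{lemma}

\begin{proof}
The optimum either pays for the whole block of a free copy or makes a change
to evict its entry. This gives the first claim.

Suppose the optimum uses an entry in the block of a non-free copy. Then it
brings the entry in during this block or the preceding one, or it holds the
entry throughout the preceding block and pays at least $1$. This gives the
second claim.

For the third, at each step keep the entries whose current copies are in the
family, and complete them to a base from the current members of the family.
Each non-free copy causes at most one change and less than $2$ in other
costs. Free copies cause no change.
\end{proof}

Give each copy a variable $z_j\ge0$. Require that at each step the current
variables dominate a point of the base polytope, and minimize the sum $Z$ of
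the non-free variables. This linear program is solvable in polynomial time,
and $Z\le2\OPT$. Write $\dfc(X)=k-\rank(X)$. For a set $X$ of copies current
at step $t$,
\begin{equation}\label{eq:lp}
\dfc(X)\le z(\text{copies current at $t$ and not spanned by $X$}).
\end{equation}

\subsection{Sampling and repair}

Put $g=\ln(\log_2k+3)$. Sample all free copies, and sample each other copy
$j$ independently with probability $1-e^{-gz_j}$. Let $P_t$ be the sampled
copies that are current at $t$. For every fixed set $X$ of current copies,
\begin{equation}\label{eq:decay}
\E\dfc(X\cup P_t)\le e^{-g}\dfc(X).
\end{equation}
To see this, let each copy $j$ arrive at rate $z_j$ for $g$ time units. By
\eqref{eq:lp}, the deficiency drops at a rate at least equal to its present
value. Including all free copies can only lower it further.

It remains to repair the deficiency with few copies. Let $\beta_t$ be the sum
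of $z_j$ over the copies that start at step $t$. For $J=[s,u]$, let
$\beta(J)=\sum_{s<t\le u}\beta_t$, and let $X_J$ be the copies that are
current throughout $J$. Applying \eqref{eq:lp} at step $u$ gives
\[
\dfc(X_J)\le\min\{k,\beta(J)\}.
\]
Build a binary tree of intervals with root $[1,T]$. If $\beta(J)<1$, then
$X_J$ spans and $J$ is a leaf. Otherwise split $J$ at a weighted median
$t(J)$ into $[s,t(J)-1]$ and $[t(J),u]$, each with at most half of
$\beta(J)$.

\begin{lemma}\label{lem:tree}
$\sum_{J\text{ internal}}\dfc(X_J)\le(\log_2k+3)Z$.
\end{lemma}

\begin{proof}
For each integer $j$, the nodes with $\beta(J)\in(2^{j-1}k,2^jk]$ are
pairwise disjoint, so their values of $\beta$ sum to at most $Z$. At most
$\log_2k+1$ classes with $j\le0$ contain internal nodes. A class with $j\ge1$
contributes at most $2^{1-j}Z$.
\end{proof}

For step $t$, list first $P_t$ and then the sets $X_J$ for the nodes $J\ni t$,
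from the root down. Use a fixed order inside each set, and allow repetitions.
The \emph{greedy base} of the list keeps each copy that is not spanned by
earlier ones. Our family consists of the sampled copies and all these greedy
bases. It is feasible.

At step $1$ the greedy base consists of sampled copies, because the free
copies span. We pass from the list of step $t-1$ to that of step $t$ in two
stages.
\begin{itemize}
\item Change $P_{t-1}$ into $P_t$, one copy at a time. An insertion brings no
other copy into the greedy base, and a deletion brings in at most one.
\item If $t=t(J)$ for a node $J$, replace the part of the list after $X_J$.
This brings in at most $\dfc(X_J\cup P_t)$ copies.
\end{itemize}
A free copy is deleted only if its block has cost at least $1$, so there are
at most $2\OPT$ such deletions. By \eqref{eq:decay} and
Lemma~\ref{lem:tree}, the expected number of non-free copies in the family is
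at most
\[
2gZ+2\OPT+e^{-g}(\log_2k+3)Z\le(4g+4)\OPT .
\]
Together with Lemma~\ref{lem:copies}, this proves Theorem~\ref{thm:offline}.

\section{Hardness of the offline problem}

\begin{theorem}\label{thm:hard}
The offline problem is APX-hard for spanning trees of multigraphs, even with
$T=5$. For transversal matroids it is NP-hard to approximate within any
constant. Moreover, for some $c>0$ it has no polynomial-time
$c\log\log\log n$ approximation unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(m^{O(\log\log m)})$.
\end{theorem}

In both reductions $a=1$, and each entry is \emph{available} during one
interval of steps. It costs $0$ there and a prohibitive amount elsewhere. The
intervals of the entries of $S_0$ begin at step $0$. As in the proof of
Lemma~\ref{lem:copies}, we never need to evict an available entry. So $\OPT$
is the least number of entries that must be added to $S_0$ for the available
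ones to span at every step.

\subsection{Stable MST}

Vertex cover is APX-hard in cubic graphs~\cite{AK}. Take such a graph on a
vertex set $V$, and properly color its edges with $1,\dots,4$. Add a root
$r$. Join each $v\in V$ to $r$ by three edges, available at step $0$, at steps
$1$ to $4$, and at step $5$, respectively.

A \emph{link} from $u$ to $v$ of color $j$ consists of a new vertex $w$, an
edge $uw$ available at steps $0$ to $j$, and an edge $wv$ available at steps
$j$ to $5$. It connects $u$ and $v$ only at step $j$. Replace each edge of the
cubic graph by a link of its color. If $v$ has no edge of color $j$, add a
link of color $j$ from $v$ to $r$.

The edges available at step $0$ form a spanning tree $S_0$. Those available
at step $5$ form a disjoint spanning tree, whose $k\le5|V|$ edges must all be
added. At step $j$, an edge $uv$ of color $j$ requires one of the middle
edges $ru$ and $rv$, and nothing else is required. Thus $\OPT$ equals $k$
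plus the size of a minimum vertex cover. That size is at least $|V|/2$, which
proves the first claim.

\subsection{Transversal matroids}

Links allow us to impose constraints, but each link costs a change. For an
unbounded gap, the constraints must far outnumber these extra changes. The
following schedule achieves this.

\begin{lemma}\label{lem:schedule}
For every $\Delta\ge1$ one can construct, in time $2^{2^{O(\Delta)}}$, a set
of $N$ \emph{carriers}. Each is alive during an interval of steps, which
contains $\Delta$ disjoint subintervals called its \emph{shifts}. For each
$s\in[\Delta]$ the carriers are partitioned into ordered \emph{$s$-chains},
and the following hold.
\begin{enumerate}
\item[(a)] There are at most $N$ chains in total, over all $s$.
\item[(b)] Along an $s$-chain, the $s$th shift of each carrier ends exactly
where that of the next begins.
\item[(c)] At some step of its $s$th shift, each carrier is the only living
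member of its $s$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=2\Delta$, $H=2^{\Delta+2}$ and $P=H+2^{\Delta+1}$. The steps are the
nodes of the complete $Q$-ary tree of depth $P$, in preorder. For a leaf
$w\in[Q]^P$, write $w|j$ for its ancestor at depth $j$. The carriers are the
pairs $(h,w)$ with $0\le h<H$, so $N=HQ^P$. Carrier $(h,w)$ is alive from step
$w|h$ to step $w$. With $\lambda=2^s$, its $s$th shift is the half-open
interval
\[
\big[\,w|(h+\lambda-2),\ \ w|(h+2\lambda-2)\,\big).
\]
These shifts are disjoint and lie within the carrier's life.

The $s$-successor of $(h,w)$ is $(h+\lambda,w')$, where $w'$ is $w$ with digit
number $h+2\lambda-1$ increased by one. It exists unless $h+\lambda\ge H$ or
that digit equals $Q$. The successor map is injective, so it splits the
carriers into at most $N(2^s/H+1/Q)$ chains. Summing over $s$ gives (a). The
words $w$ and $w'$ share their first $h+2\lambda-2$ digits, which gives (b).

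For (c), consider the step $t=w|(h+\lambda-1)$, which lies in the $s$th
shift. The word of an earlier member of the chain is obtained from $w$ by
decreasing some of the first $h+\lambda-1$ digits. Its leaf precedes $t$, so
that member is dead. A later member $(h'',w'')$ has $h''\ge h+\lambda$, and
$w''$ shares the first $h+\lambda-1$ digits of $w$. It is born at a proper
descendant of $t$, which comes after $t$.
\end{proof}

Call a set cover instance \emph{$\Delta$-colored} if its points have colors in
$[\Delta]$ and no set contains two points of the same color.

\begin{lemma}\label{lem:embed}
A $\Delta$-colored instance with optimum $K$ can be transformed into an
offline instance on a transversal matroid with $NK\le\OPT\le2NK$. The time is
polynomial in the size of the instance and in $2^{2^{O(\Delta)}}$.
\end{lemma}

\begin{proof}
Create a \emph{slot} $(C,p)$ for each $s$-chain $C$ and each point $p$ of
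color $s$. The slot is \emph{active} during the $s$th shifts of the members of
$C$, which form an interval by (b). Give each slot two private entries,
adjacent only to it. One is available before the active interval, and these
entries form $S_0$. The other is available after the active interval.

For each carrier $e$ and each set $X$, create an entry $(e,X)$ that is
available while $e$ is alive. It is adjacent to the slots $(C,p)$ with
$e\in C$ and $p\in X$. A set of entries is independent if it can be matched
into the slots. A set therefore spans when every slot can be matched into it.

Fix $e$ and a point $p$ of color $s$, and let $C$ be the $s$-chain of $e$. At
the step given by (c), the only available neighbors of $(C,p)$ are the entries
$(e,X)$ with $p\in X$. So the entries used with each carrier form a set cover,
and $\OPT\ge NK$.

Conversely, use an optimal cover with every carrier, and use all private
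entries. Match an active slot $(C,p)$ to $(e,X)$, where $e$ is the member of
$C$ now on shift for $C$ and $X$ is a set of the cover that contains $p$. No
entry is used twice, because a carrier is on at most one shift at a time and
$X$ has at most one point of that color. Each color has at most $K$ points, so
by (a) there are at most $NK$ slots. Hence $\OPT\le2NK$.
\end{proof}

It remains to check that the reduction of~\cite{LY} needs few colors. We use
two published facts.
\begin{itemize}
\item (\cite{Raz}; see \cite[Section 2]{Feige}.) There is a constant $c_0>0$
such that, for every $\rho$, a 3SAT formula of size $m$ reduces in time
$m^{O(\rho)}$ to a label cover instance with projection constraints $\pi_e$.
Its bipartite graph has left degree $3^\rho$ and right degree $5^\rho$, and
each vertex has at most $7^\rho$ labels. If the formula is satisfiable, some
labeling satisfies all edges. Otherwise every labeling satisfies at most a
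$2^{-c_0\rho}$ fraction.
\item (\cite{LY}.) For all $r$ and $q$ one can construct, in time
$\mathrm{poly}(r,2^q)$, a set $G$ with subsets $G_1,\dots,G_r$ such that every
cover of $G$ by at most $q$ of the sets $G_j$ and their complements contains
some $G_j$ together with its complement.
\end{itemize}

Given $q$, choose $\rho=O(\log q)$ with $2^{-c_0\rho}<1/q^2$, and take
$r=7^\rho$. Replace each vertex of degree $d$ by $d$ clones, and each edge by
all edges between the corresponding clones. The graph becomes
$15^\rho$-regular. Its value is unchanged, as we see by picking a random clone
of each vertex. Let $K_0$ be the number of vertices.

The points are the pairs $(e,g)$ of an edge $e$ and an element $g\in G$. A
left vertex $v$ with label $i$ gives the set
$\bigcup_{e\ni v}\{e\}\times G_{\pi_e(i)}$. A right vertex $v$ with label $j$
gives the set $\bigcup_{e\ni v}\{e\}\times(G\setminus G_j)$. Properly color the
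edges with $15^\rho$ colors, and color $(e,g)$ by the pair consisting of the
color of $e$ and $g$. The instance is $\Delta$-colored with $\Delta=2^{O(q)}$.

A labeling that satisfies all edges gives a cover of size $K_0$. Conversely,
suppose a cover has size at most $qK_0/8$. By regularity, at least $3/4$ of
the edges have at most $q$ chosen labels at their two endpoints together. Each
such edge has a consistent pair of chosen labels. Picking a random chosen
label at each vertex then satisfies at least a $3/q^2$ fraction of the edges
in expectation, so the formula is satisfiable.

By Lemma~\ref{lem:embed}, an approximation within $q/16$ therefore decides the
formula. For constant $q$ the reduction takes polynomial time. If $q$ is a
sufficiently small multiple of $\log\log\log m$, the schedule has size at most
$m$. The reduction then takes time $m^{O(\log q)}$, and
$q=\Omega(\log\log\log n)$. This completes the proof of
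Theorem~\ref{thm:hard}.

\section{Concluding Remarks}

For every matroid, an online algorithm can retain nearly all the fit of the
offline stable optimum at a logarithmic premium on its changeout. The premium
has the same order as for choosing one entry out of $n-k+1$. With knowledge of
the future, the ratio achievable in polynomial time becomes much smaller, but
it remains unbounded unless $\mathrm{P}=\mathrm{NP}$.

We have not determined the best offline ratio, which lies between
$\log\log\log n$ and $\log\log n$ in order under the assumption of
Theorem~\ref{thm:hard}. A constant ratio for spanning trees is still possible.
We also do not know whether the factor $\eps^{-2}$ in
Theorem~\ref{thm:online} can be reduced.

\begin{thebibliography}{99}\small
\bibitem{ALST} J.~Abernethy, C.~Lee, A.~Sinha, and A.~Tewari. Online linear
optimization via smoothing. In \emph{COLT}, 2014.
\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic
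graphs. \emph{Theoret. Comput. Sci.}, 237, 2000.
\bibitem{AHM} N.~Anari, A.~Haqi, and E.~Ma. On rounding on the hypersimplex.
arXiv:2606.00996, 2026.
\bibitem{BBN} N.~Bansal, N.~Buchbinder, and J.~Naor. A primal-dual randomized
algorithm for weighted paging. \emph{J. ACM}, 59, 2012.
\bibitem{BB} A.~Blum and C.~Burch. On-line learning and the metrical task
system problem. \emph{Machine Learning}, 39, 2000.
\bibitem{BLS} A.~Borodin, N.~Linial, and M.~Saks. An optimal on-line algorithm
for metrical task system. \emph{J. ACM}, 39, 1992.
\bibitem{BWTE} M.~Brehob, S.~Wagner, E.~Torng, and R.~Enbody. Optimal
replacement is NP-hard for nonstandard caches. \emph{IEEE Trans. Comput.}, 53,
2004.
\bibitem{BCN} N.~Buchbinder, S.~Chen, and J.~Naor. Competitive algorithms for
restricted caching and matroids. In \emph{ESA}, 2014.
\bibitem{BCNS} N.~Buchbinder, S.~Chen, J.~Naor, and O.~Shamir. Unified
algorithms for online learning and competitive analysis. In \emph{COLT}, 2012.
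\bibitem{CCV} G.~C\u{a}linescu, C.~Chekuri, and J.~Vondr\'ak. Disjoint bases
in a polymatroid. \emph{Random Structures Algorithms}, 35, 2009.
\bibitem{CC} T.~Cesari and R.~Colomboni. Sharp normalized covariance bounds
and constant-stretch correlated sampling on the hypersimplex.
arXiv:2607.13990, 2026.
\bibitem{CCDL} E.~Cohen, G.~Cormode, N.~Duffield, and C.~Lund. On the tradeoff
between stability and fit. arXiv:1302.2137, 2013.
\bibitem{Epp} D.~Eppstein. Offline algorithms for dynamic minimum spanning
tree problems. \emph{J. Algorithms}, 17, 1994.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM}, 45, 1998.
\bibitem{FKLS} M.~Feldman, G.~Kehne, R.~Levin, and S.~Sarkar. Dynamic
contention resolution schemes. arXiv:2609.21993, 2026.
\bibitem{Fiat} A.~Fiat, R.~Karp, M.~Luby, L.~McGeoch, D.~Sleator, and
N.~Young. Competitive paging algorithms. \emph{J. Algorithms}, 12, 1991.
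\bibitem{GTW} A.~Gupta, K.~Talwar, and U.~Wieder. Changing bases: Multistage
optimization for matroids and matchings. In \emph{ICALP}, 2014.
\bibitem{HW} M.~Herbster and M.~Warmuth. Tracking the best expert.
\emph{Machine Learning}, 32, 1998.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision
problems. \emph{J. Comput. System Sci.}, 71, 2005.
\bibitem{LY} C.~Lund and M.~Yannakakis. On the hardness of approximating
minimization problems. \emph{J. ACM}, 41, 1994.
\bibitem{Naor} J.~Naor, N.~Raju, A.~Shetty, A.~Srinivasan, R.~Valieva, and
D.~Wajc. Dimension-free correlated sampling for the hypersimplex.
arXiv:2511.13573, 2025.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.},
27, 1998.
\end{thebibliography}

\end{document}
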